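# Optimal pinching theorems for Lagrangian submanifolds of $\mathbb C^n$ and $\mathbb{CP}^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal constants in the differentiable sphere theorem of Li and Wang and classify the borderline examples. At the next pinching threshold we classify the topology in dimensions $n\ge6$, up to a finite cover, with no assumption on the fundamental group. We also prove homology vanishing theorems at higher thresholds. Explicit immersions of $S^p\times S^{n-p}$ show that the coefficient of the mean curvature is optimal in each of these theorems.

## 1. Introduction

Let $M^n$ be a closed connected manifold with a Lagrangian immersion into $\mathbb C^n$ (put $c=0$) or into $\mathbb{CP}^n$ with holomorphic sectional curvature $4$ (put $c=1$). Write
$$h(U,V,W)=\langle \mathrm{II}(U,V),JW\rangle,\qquad \eta=\operatorname{tr}h .$$
The tensor $h$ is symmetric, and the one-form $\eta$ is closed by the Codazzi equation. In the notation of [LW], $|h|^2=S$ and $|\eta|=nH$. We call the immersion *liftable* if $c=0$, or if it lifts to a Legendrian immersion of $M$ into $S^{2n+1}$. Simply connected $M$ are always liftable.

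### Previous results

* **Li and Wang** [LW] proved that $M$ is diffeomorphic to a spherical space form if $n\ge3$ and $|h|^2\le\frac{3}{n+3/2}|\eta|^2+2c$.
* **Sun and Sun** [SS] proved that a *simply connected* $M$ is homeomorphic to $S^n$ if $n\ge4$ and $|h|^2\le\frac{9}{3n+2}|\eta|^2+6c$, strictly at some point. For $n=4$ they allow the coefficient $\frac34$. The classification of manifolds with positive isotropic curvature [B, BT] now upgrades their conclusion to diffeomorphism.
* **Cui and Sun** [CS] proved that a closed Legendrian submanifold of $S^{2n+1}$, $n\ge4$, *with $b_1=0$* is homeomorphic to $S^n$ if $|h|^2<F_n(|\eta|)$ everywhere, for an explicit function $F_n$. For $n\ge7$ one has $F_n(s)\ge\frac3ns^2+\frac{12(n-2)}n$, with equality for $s\ge\sqrt2(n-2)$. For $n=6$ one has $F_6(s)\le\frac12s^2+8$ and $F_6(s)\sim\frac{57}{125}s^2$ as $s\to\infty$.

### New results

For $1\le p\le n/2$ put
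$$D_p=\frac{3|\eta|^2+6p(n-p)c}{n-p+2}-|h|^2 .$$
Then $D_1\le D_2\le\dots\le D_{\lfloor n/2\rfloor}$.

**Theorem A.** *Let $n\ge3$ and suppose $D_1\ge0$, that is,*
$$|h|^2\le\frac3{n+1}|\eta|^2+\frac{6(n-1)}{n+1}\,c .$$
*If $c=0$ and $n\ge4$, then $M$ is diffeomorphic to $S^n$. In general, one of the following holds.*

1. *The universal cover of $M$ is diffeomorphic to $S^n$. Moreover $M$ is diffeomorphic to a spherical space form or, possibly, when $c=1$ and $n\ge7$, to $\mathbb{RP}^n\#\Sigma$ for a homotopy sphere $\Sigma$.*
2. *We have $c=1$ and $D_1\equiv0$. The universal cover is $\mathbb R\times S^{n-1}$, immersed up to congruence by*
$$(t,y)\mapsto[e^{it}\psi(y):e^{-it}],$$
*where $\psi:S^{n-1}\to S^{2n-1}$ is the Legendrian lift of a totally geodesic immersion or of a Whitney sphere in $\mathbb{CP}^{n-1}$.*

*Conversely, every immersion in (2) descends to $S^1\times S^{n-1}$ and has $D_1\equiv0$.*

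**Theorem B.** *Let $n\ge6$ and suppose*
$$|h|^2\le\frac3n|\eta|^2+\frac{12(n-2)}n\,c,$$
*with strict inequality at some point. Then a finite cover of $M$ is homeomorphic to $S^n$ or to a connected sum of copies of $S^1\times S^{n-1}$. If the immersion is liftable, then $\pi_1(M)$ is free, and no cover is needed when $M$ is orientable. In particular, if $n=6$ and $M$ is simply connected, then $M$ is diffeomorphic to $S^6$.*

*The same conclusions hold if $c=1$, $n\ge5$ and $|h|^2<F_n(|\eta|)$ everywhere.*

**Theorem C.** *Let $p\ge2$ and $n\ge2p+3$. Suppose $D_p\ge0$ and $D_p\not\equiv0$. Then the universal cover satisfies $H_k(\widetilde M;\mathbb Z)=0$ for $p\le k\le n/2$. If $M$ is simply connected, then $H_k(M;\mathbb Z)=0$ for $p\le k\le n-p$.*

**Theorem D.** *Let $1\le p\le n/2$ and $a>\frac3{n-p+2}$. Then $S^p\times S^{n-p}$ has Lagrangian immersions into both $\mathbb C^n$ and $\mathbb{CP}^n$ with $|h|^2\le a|\eta|^2$ everywhere.*

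By Theorem D, the coefficient of $|\eta|^2$ cannot be increased in Theorem A, B or C, even if the term in $c$ is dropped. In particular, the coefficient $3/n$ of Cui and Sun is optimal. The examples in Theorem A(2) show that the additive constant in Theorem A is optimal too.

Thus Theorem A raises both constants of Li and Wang to their best values. Its simply connected case already follows from [SS] and [BT] for $n\ge4$; the new content is the control of $\pi_1$ and the rigidity. Theorem B removes the hypothesis $b_1=0$ from [CS] and covers $\mathbb C^n$. In dimension six it raises the asymptotic coefficient $57/125$ to the optimal value $1/2$.

Three questions remain. We do not obtain diffeomorphism in Theorem B for general $n\ge7$. We do not determine the optimal coefficient for simply connected $M^5$, which lies in $[9/17,3/5]$. We do not exclude the summand $\Sigma$ in Theorem A, which arises from a topological hypothesis in the classification we quote.

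## 2. Algebraic estimates

Fix a point and an orthogonal splitting $T_xM=P\oplus Q$, with $\dim P=k$ and $\dim Q=l=n-k$. In an adapted orthonormal basis, the indices $i,j$ refer to $P$, the index $\beta$ to $Q$, and $r,s,t$ to the whole space. Subscripts $P,Q$ denote components. Put
$$u=\sum_ih(e_i,e_i,\cdot),\qquad w=\eta-u .$$

For a covector $b$, write $(b\odot g)_{rst}=b_r\delta_{st}+b_s\delta_{rt}+b_t\delta_{rs}$. In dimension $m$ this tensor has trace $(m+2)b$ and squared norm $3(m+2)|b|^2$.

Split each of the blocks $PPP$, $PPQ$, $PQQ$, $QQQ$ of $h$ into its trace and trace-free parts. Let $Z_1$ be the sum of the squared norms of the trace-free parts of $PPQ$ and $PQQ$. Let $Z_2$ be the corresponding sum for $PPP$ and $QQQ$. Each mixed block occurs three times in $h$, so
$$|h|^2=\frac{3|u_P|^2}{k+2}+\frac{3|u_Q|^2}{k}+\frac{3|w_P|^2}{l}+\frac{3|w_Q|^2}{l+2}+3Z_1+Z_2. \tag{1}$$

By the Gauss equation, the mixed curvature $K(P)=\sum_{i,\beta}R_{i\beta i\beta}$ is
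$$K(P)=klc+\langle u,w\rangle-\frac{|u_Q|^2}k-\frac{|w_P|^2}l-Z_1. \tag{2}$$

For a covector $\alpha$, define
$$\begin{aligned}\Theta_\alpha(P)&=K(P)-\sum_{i,\beta,r}(h_{i\beta r}-\alpha_i\delta_{\beta r})^2\\&=K(P)-\frac{|u_Q|^2}k-\frac{|w_P-l\alpha_P|^2}{l}-Z_1.\end{aligned}\tag{3}$$
For $c=1$, this is the negative of the phase-rotated Lawson–Simons trace of [CS].

**Lemma 1.** *For $k\le l$,*
$$K(P)=\frac{l+2}6D_k+\frac{l-k}2\Big(\frac{|u_P|^2}{k+2}+\frac{|u_Q|^2}k\Big)+\frac l2Z_1+\frac{l+2}6Z_2, \tag{4}$$
$$\Theta_{\eta/l}(P)=\frac{l+2}6D_k+\frac{l-k-2}2\Big(\frac{(l+2)|u_P|^2}{l(k+2)}+\frac{|u_Q|^2}k\Big)+\frac{l-2}2Z_1+\frac{l+2}6Z_2. \tag{5}$$

*Proof.* We have $\frac{l+2}6D_k=klc+\frac12|u+w|^2-\frac{l+2}6|h|^2$. Insert (1) and subtract from (2). All terms containing $w$ cancel, leaving (4).

For $\alpha=\eta/l$ we have $w_P-l\alpha_P=-u_P$. So (5) follows from (3), (4) and the identity $l(l-k)-2(k+2)=(l+2)(l-k-2)$. ∎

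Formula (5) is useful when $l\ge k+2$. The middle dimension needs another estimate. Put $\mu=\eta/(n+2)$ and $\mathring h=h-\mu\odot g$. With $q=n-p$,
$$D_p=\frac{3p(n+2)}{q+2}|\mu|^2+\frac{6pq}{q+2}c-|\mathring h|^2. \tag{6}$$

**Lemma 2.** *Let $k=\lfloor n/2\rfloor$ and $d=k+2-l\in\{1,2\}$, and suppose $k>d$. For $\alpha=(2-d/2)\mu$ there is a constant $\kappa>0$ with $\Theta_\alpha(P)\ge\kappa D_{k-d}$ for all $k$-planes $P$.*

*Proof.* Let $v=\sum_i\mathring h(e_i,e_i,\cdot)$. Then
$$u_P=(k+2)\mu_P+v_P,\quad u_Q=k\mu_Q+v_Q,\quad w_P=l\mu_P-v_P,\quad w_Q=(l+2)\mu_Q-v_Q.$$
Substituting in (2) and (3), with $\sigma=2-d/2$, gives
$$\Theta_\alpha=kl(c+|\mu|^2)+l\sigma(2-\sigma)|\mu_P|^2-d\langle\mu_Q,v_Q\rangle-\frac{l+2}l|v_P|^2-\frac{k+2}k|v_Q|^2-2Z_1 .$$
Formula (1), applied to $\mathring h$, gives
$$|\mathring h|^2\ge3(n+2)\Big(\frac{|v_P|^2}{l(k+2)}+\frac{|v_Q|^2}{k(l+2)}\Big)+3Z_1 .$$
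Use $2\langle\mu_Q,v_Q\rangle\le k|\mu|^2+|v_Q|^2/k$ and $(k+2)(l+2)\ge2(n+2)$. We obtain
$$\Theta_\alpha\ge klc+\gamma|\mu|^2-\kappa|\mathring h|^2,\qquad \gamma=k\Big(l-\frac d2\Big),\quad \kappa=\frac{(l+2)(k+2+d/2)}{3(n+2)} .$$

Now take $p=k-d$, so that $q=k+2$. The number
$$k(l-d/2)(k+4)-(l+2)(k+2+d/2)(k-d)$$
equals $15/2$ for $d=1$ and $12$ for $d=2$. Hence $\gamma\ge\kappa\,\frac{3p(n+2)}{q+2}$. Also
$$\frac{kl}{\gamma}=\frac l{l-d/2}\ge\frac q{q-d/2}=\frac{2q}{n+2},$$
so $kl\ge\kappa\,\frac{6pq}{q+2}$. The lemma follows from (6). ∎

## 3. Contracting skeleta

We use the method of Lawson and Simons [LS]. The rotation of the test fields by a phase, and the iteration of their flows, are due to Cui and Sun [CS]. We add a weight, in the spirit of Elworthy and Rosenberg [ER], and we allow the phase to be multivalued.

On $\widetilde M$ let $F:\widetilde M\to\mathbb C^{n+c}$ be the immersion itself if $c=0$, and its Legendrian lift if $c=1$. Writing $F_r=dF(e_r)$, we have
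$$\nabla^2F(e_s,e_t)=\sum_rh_{str}\,iF_r-c\,\delta_{st}F. \tag{7}$$

**Proposition 3.** *Let $\alpha$ be a closed one-form on $M$. Let $\vartheta(x)$ be the minimum of $\Theta_\alpha$ over the $k$-planes at $x$, and suppose $\vartheta\ge0$ and $\vartheta\not\equiv0$. Then $M$ has a finite cover $\widehat M$ in which the inclusion of the $k$-skeleton of a smooth triangulation is homotopic to a map into the $(k-1)$-skeleton. Consequently:*

1. *$H_k(\widetilde M;\mathbb Z)=0$ and $H^k(\widetilde M;\mathbb Z)=0$;*
2. *$\pi_1(\widehat M)$ is trivial if $k=1$, and free if $k=2$.*

*If the immersion is liftable, $\pi_1(\widehat M)$ contains every torsion element of $\pi_1(M)$.*

*Proof.* **The weight.** Choose a smooth function $0\le\chi\le\vartheta$ with mean value $\bar\chi>0$. Solve $\Delta f=\chi-\bar\chi$ and set $\rho=1+\varepsilon f$. For small $\varepsilon>0$ we have $\rho\ge\varepsilon$, and therefore
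$$\Delta\rho-\rho\,\Theta_\alpha(P)<0\quad\text{for every $k$-plane }P. \tag{8}$$
By compactness, (8) persists under $C^0$-small changes of $\alpha$.

**The cover.** Write $\alpha=d\phi$ on $\widetilde M$. Deck transformations multiply $e^{-i\phi}dF$ by a character $\pi_1(M)\to U(1)$. After adding a small closed form to $\alpha$, this character takes a basis of the free part of $H_1(M;\mathbb Z)$ to roots of unity. It then has finite order. Let $\widehat M$ be the cover defined by its kernel. In the liftable case the character is $\gamma\mapsto\exp(-i\int_\gamma\alpha)$, which is trivial on torsion elements.

**The test fields.** Let $a$ run through a real orthonormal basis of $\mathbb C^{n+c}$. Define vector fields on $\widehat M$ by $g(X_a,\cdot)=\langle a,e^{-i\phi}dF\rangle$. By (7),
$$g(\nabla_{e_s}X_a,e_t)=\sum_r(h_{str}-\alpha_s\delta_{tr})\langle e^{i\phi}a,iF_r\rangle-c\,\delta_{st}\langle e^{i\phi}a,F\rangle. \tag{9}$$
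The vectors $F_r$ and $iF_r$, together with $F$ when $c=1$, are orthonormal. Hence
$$\sum_aX_a\otimes X_a=g^{-1},\qquad\sum_aX_a\otimes\nabla X_a=0. \tag{10}$$

Let $\varphi_\tau$ be the flow of a field $X$, and let $J(\tau)$ be its Jacobian on $P$. Put $X_{st}=g(\nabla_{e_s}X,e_t)$. The standard variation formulas [LS] are $J'(0)=\sum_iX_{ii}$ and
$$J''(0)=\operatorname{div}_P\nabla_XX-\sum_iR(X,e_i,X,e_i)+\Big(\sum_iX_{ii}\Big)^2-\sum_{i,j}X_{ij}X_{ji}+\sum_{i,\beta}X_{i\beta}^2 .$$

Sum over $X=X_a$. By (10), the first two terms contribute $-\sum_i\operatorname{Ric}_{ii}$. By (9), the next two contribute
$$|u-\alpha_P|^2+ck^2-\Big(\sum_{i,j,r}h_{ijr}^2-2\langle u,\alpha_P\rangle+|\alpha_P|^2+ck\Big)=\sum_{i,j}R_{ijij}.$$
The last term contributes $\sum(h_{i\beta r}-\alpha_i\delta_{\beta r})^2$. Thus $\sum_aJ_a''(0)=-\Theta_\alpha(P)$. Using (10) again,
$$\sum_a\frac{d^2}{d\tau^2}\Big|_{0}\big(\rho\circ\varphi^a_\tau\cdot J_a(\tau)\big)=\Delta\rho-\rho\,\Theta_\alpha(P)<0 .$$

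**Contraction.** By Taylor's formula and compactness, there are $\tau,\delta>0$ such that the average of the weighted Jacobians of the maps $\varphi^a_{\pm\tau}$ is at most $(1-\delta)\rho$ on every $k$-plane. So, for any piecewise smooth finite $k$-complex in $\widehat M$, one of these maps multiplies its $\rho$-weighted volume by at most $1-\delta$. Iterating, we isotope the $k$-skeleton to have arbitrarily small volume.

A map of a finite $k$-complex with sufficiently small volume is homotopic into the $(k-1)$-skeleton. Indeed, the Federer–Fleming deformation pushes it into the $k$-skeleton while increasing volume by a bounded factor [Gr, §3.1]. It then misses an interior point of each $k$-simplex.

**Consequences.** Lift the homotopy to $\widetilde M$. The inclusion of the $k$-skeleton is surjective on $H_k$ and injective on $H^k$, so (1) follows. It is surjective on $\pi_1$ for $k=1$, so in that case $\pi_1(\widehat M)=1$. For $k=2$ it induces an isomorphism on $\pi_1$ that factors through the fundamental group of a graph. So $\pi_1(\widehat M)$ embeds in a free group and is free. ∎

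## 4. Proof of Theorem A

Let $e$ be a unit vector and $P=\mathbb Re$. Then $u=h(e,e,\cdot)$, and (4) reads
$$\operatorname{Ric}(e,e)=\frac{n+1}6D_1+\frac{n-2}6|u_P|^2+\frac{n-2}2|u_Q|^2+\frac{n-1}2Z_1+\frac{n+1}6Z_2\ge0. \tag{11}$$

### Infinite fundamental group

By Cheeger and Gromoll [CG], $\widetilde M=\mathbb R^m\times N$ with $m\ge1$ and $N$ compact. Let $e=\partial_t$ be a parallel unit field along $\mathbb R^m$. Then (11) gives $D_1=0$, $u=0$ and $Z_1=Z_2=0$.

By (7), $F_{tt}=-cF$. If $c=0$, the image contains a straight line, contradicting compactness. Hence $c=1$.

Now (2) gives $|w_P|=n-1$. Since $Z_1=0$, after reversing $t$ if necessary,
$$h(e,V,W)=g(V,W)\qquad(V,W\perp e).$$
A second parallel unit field $V\perp e$ would have $h(V,V,\cdot)=0$, contradicting this formula. Hence $m=1$.

Equation (7) now says $F_{tt}=-F$ and $F_{tV}=iF_V$ for $V\in TN$. Therefore $F=e^{it}A(y)+e^{-it}B$ with $B$ constant. The Hermitian product of $F_t$ and $F$ vanishes for all $t$, so $|A|=|B|$ and $A$ is Hermitian-orthogonal to $B$. After a unitary transformation,
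$$F=\tfrac1{\sqrt2}\big(e^{it}\psi(y),e^{-it}\big) \tag{12}$$
with $\psi:N\to S^{2n-1}$ Legendrian.

Since $Z_2=0$, the trace-free cubic form of $\psi$ vanishes. A closed Lagrangian submanifold of $\mathbb{CP}^{n-1}$ with this property is, up to covering, totally geodesic or a Whitney sphere [CU, CV, CMU]. This is case (2).

Conversely, for such $\psi$, the map (12) is periodic and Legendrian, and it induces a product metric. For $e=\partial_t$ it has $u=0$ and $Z_1=Z_2=0$. Hence $D_1\equiv0$ by (11).

### Finite fundamental group

If $n=3$, then (11) and Hamilton's classification of closed three-manifolds with nonnegative Ricci curvature [H] show that $M$ is a spherical space form.

Let $n\ge4$. Sun and Sun [SS, §3] proved that the isotropic curvature
$$I=R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}$$
of every orthonormal four-frame satisfies $I\ge4c+\frac6{3n+2}|\eta|^2-\frac23|h|^2$. Our hypothesis therefore gives
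$$I\ge\frac{8c}{n+1}+\frac{2|\eta|^2}{(3n+2)(n+1)} .$$
The right side is positive somewhere, because $\mathbb C^n$ has no closed minimal submanifolds. By Seshadri [Se], $M$ then admits a metric of positive isotropic curvature.

We use the following classification ([CZ] for $n=4$, [B] for $n\ge12$, and [BT, Theorem 1.1] in general). *A closed manifold with positive isotropic curvature that contains no nontrivial incompressible $(n-1)$-dimensional spherical space form is diffeomorphic to a connected sum of quotients of $S^n$ and $S^{n-1}\times\mathbb R$ by standard isometries.*

Applied to $\widetilde M$, it shows that $\widetilde M$ is diffeomorphic to $S^n$. If $M$ contains no such hypersurface, it also applies to $M$, and finiteness of $\pi_1(M)$ forces $M$ to be a spherical space form.

Suppose instead that $M$ contains a $\pi_1$-injective hypersurface $S^{n-1}/\Gamma$ with $\Gamma\ne1$. Each component of its preimage is a sphere with stabilizer isomorphic to $\Gamma$, and it divides $S^n$ into two compact acyclic domains. By the Lefschetz theorem, no nontrivial deck transformation preserves either domain. So $\Gamma=\mathbb Z_2$, and the stabilizer exchanges the two sides.

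Applying this to an innermost component shows that there is only one component. Thus $\pi_1(M)=\mathbb Z_2$, and the hypersurface is a one-sided $\mathbb{RP}^{n-1}$. For $n=4$, the classification in [CZ] allows such hypersurfaces. For $n\ge5$, both domains are smooth balls by the smooth Schoenflies theorem. So $M$ is the union of a ball and the nontrivial interval bundle over $\mathbb{RP}^{n-1}$, that is, $M=\mathbb{RP}^n\#\Sigma$. For $n=5,6$ the homotopy sphere $\Sigma$ is standard.

It remains to show that $\pi_1(M)=1$ when $c=0$ and $n\ge4$.

Let $n\ge5$. By (5) with $k=1$, we have $\Theta_{\eta/(n-1)}\ge0$, strictly when $u\ne0$. At a point farthest from the origin, $h(e,e,\cdot)\neq0$ for every unit vector $e$. So Proposition 3 applies. Since $\pi_1(M)$ is finite, $\widehat M=M$, and $M$ is simply connected.

Let $n=4$. Write $\eta=d\theta$ on $M$. By (7), the form $e^{-i\theta}F^*(dz_1\wedge\dots\wedge dz_4)$ is parallel and nonzero, so $M$ is orientable. An orientation-preserving map of $S^4$ has a fixed point, so $\pi_1(M)=1$. ∎

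## 5. Proofs of Theorems B and C

**Proof of Theorem C.** Let $p\le k\le n/2$. If $n-k\ge k+2$, then (5) gives $\Theta_{\eta/l}\ge\frac{l+2}6D_p$. Otherwise $k=\lfloor n/2\rfloor$, and $n\ge2p+3$ implies $p\le k-d$. Lemma 2 then gives $\Theta_\alpha\ge\kappa D_p$.

In both cases Proposition 3 yields $H_k(\widetilde M;\mathbb Z)=H^k(\widetilde M;\mathbb Z)=0$. For simply connected $M$, Poincaré duality gives the remaining degrees. ∎

Theorem C does not cover $n=6$, $p=2$. There we control the middle degree by a Bochner argument.

**Lemma 4.** *If $n=6$, $D_2\ge0$ and $D_2\not\equiv0$, then $b_3(M)=0$.*

*Proof.* Put $A_r=\mathring h(e_r,\cdot,\cdot)$ and
$$E=\tfrac12(c+|\mu|^2)g+\mu\otimes\mu+\mathring h(\mu,\cdot,\cdot).$$
Substituting $h=\mathring h+\mu\odot g$ in the Gauss equation gives, for all orthonormal pairs $e_s,e_t$,
$$R_{stst}=E_{ss}+E_{tt}+\sum_r\big((A_r)_{ss}(A_r)_{tt}-(A_r)_{st}^2\big).$$

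The Weitzenböck operator $\mathcal W$ is linear in the curvature tensor. If a curvature operator is diagonal in a basis $e_s\wedge e_t$, with eigenvalues $K_{st}$, its Weitzenböck operator multiplies $e^I$ by $\sum_{s\in I,t\notin I}K_{st}$. Diagonalize $E$ and each trace-free $A_r$ separately. For a three-form $\omega$ this gives
$$\langle\mathcal W\omega,\omega\rangle=3(\operatorname{tr}E)|\omega|^2-T,\qquad T=\sum_r|\widehat A_r\omega|^2 .$$
Here $\widehat A_r=\sum_{s,t}\mathring h_{rst}\,e^s\wedge\iota_t$, and $3\operatorname{tr}E=9c+12|\mu|^2$.

We claim that $T\le|\mathring h|^2|\omega|^2$. Let $Y_{rs}=\sum_t\mathring h_{rst}e_t$, and consider the polynomial two-form
$$\Omega=\tfrac12\sum_{r,s}x_rx_s\,\iota_{Y_{rs}}\omega$$
on $\mathbb R^6$. Give polynomials the inner product in which monomials are orthogonal and $\|x^\nu\|^2=\nu!$. Then the adjoint of $d$ is contraction $\iota_x$ with the position vector. Cartan's formula gives $(d\iota_x+\iota_xd)\Omega=4\Omega$. Since $Y_{rs}=Y_{sr}$, we have $d\Omega=\sum_rx_r\widehat A_r\omega$. Hence
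$$T=\|d\Omega\|^2\le4\|\Omega\|^2=2\sum_{r,s}|\iota_{Y_{rs}}\omega|^2 .$$

As $A_r$ is trace-free, $\widehat A_r$ anticommutes with the Hodge star. Applying the same estimate to $*\omega$ therefore gives $T\le2\sum|Y_{rs}\wedge\omega|^2$. Adding the two estimates proves the claim.

By (6), $\mathcal W\ge9c+12|\mu|^2-|\mathring h|^2=D_2+c+4|\mu|^2$. So a harmonic three-form is parallel and vanishes where $D_2>0$. ∎

**Proof of Theorem B.** Under the first hypothesis, (5) shows that Proposition 3 applies with $k=2$. Under the hypothesis $|h|^2<F_n(|\eta|)$, the pointwise estimates of [CS, §3] provide constants $t_k$ with $\Theta_{t_k\eta}>0$ on $k$-planes, for every $2\le k\le n/2$.

In either case $\pi_2(M)=0$, and $M$ has an orientable finite cover $M'$ with free fundamental group $\pi$. If the immersion is liftable, Proposition 3 also shows that $\pi_1(M)$ is torsion-free. A finitely generated, torsion-free, virtually free group is free [St]. So in this case we may take $M'=M$ when $M$ is orientable.

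We claim that $\pi_k(M')=0$ for $2\le k\le n/2$. By the Hurewicz theorem, this follows from Theorem C when $n\ge7$, and from Proposition 3 under the hypothesis involving $F_n$. It remains to show that $L=H_3(\widetilde M;\mathbb Z)$ vanishes when $n=6$ under the first hypothesis.

Let $\Lambda=\mathbb Z\pi$. Choose a map from $M'$ to a finite graph $G$ inducing an isomorphism on $\pi_1$, and replace it by an inclusion using the mapping cylinder. The pair $(G,M')$ is $3$-connected, and $H_4(G,M';\Lambda)=L$. In particular, $L$ is finitely generated over $\Lambda$.

For every $\Lambda$-module $V$, the universal coefficient spectral sequence and Poincaré duality give
$$\operatorname{Ext}^1_\Lambda(L,V)\hookrightarrow H^5(G,M';V)\cong H^4(M';V)\cong H_2(M';V)\cong H_2(G;V)=0 .$$
Thus $L$ is projective. Finitely generated projective modules over the integral group ring of a free group are free [Ba]. Finally,
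$$L\otimes_\Lambda\mathbb R\cong H_4(G,M';\mathbb R)\cong H_3(M';\mathbb R)=0$$
by Lemma 4 applied to $M'$. Hence $L=0$, proving the claim.

Gadgil and Seshadri [GS] show that a closed orientable manifold of dimension $n\ge5$, with free fundamental group and $\pi_k=0$ for $2\le k\le n/2$, is homeomorphic to $S^n$ or to a connected sum of copies of $S^1\times S^{n-1}$. This gives the classification. The statement about $S^6$ follows because there are no exotic six-spheres. ∎

## 6. Proof of Theorem D

The product of Whitney spheres of dimensions $p\le q$ has $\sup|h|^2/|\eta|^2=3/(p+2)$. To approach $3/(q+2)$, we shrink the second factor and rotate it by a phase depending on the first.

**Whitney spheres.** On $S^m=\{(x,t):|x|^2+t^2=1\}$ put
$$W_m(x,t)=\frac{x}{1-it},\qquad\varphi=\arctan t .$$
Away from the poles, $W_m=\gamma(\varphi)\,x/|x|$, where $\gamma=\sqrt{\cos2\varphi}\,e^{i\varphi}$ and $\gamma'=ie^{3i\varphi}/\sqrt{\cos2\varphi}$. For $V,V'$ tangent to the latitude spheres, it follows that
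$$h(\partial_\varphi,\partial_\varphi,\partial_\varphi)=3|\partial_\varphi|^2,\qquad h(\partial_\varphi,V,V')=g(V,V').$$
The remaining components vanish. So the cubic form of $W_m$ is $d\varphi\odot g$. Note that $\varphi$ is a Morse function whose only critical points are the poles.

**The immersion.** Let $q=n-p$. For $(x,t)\in S^p$, $y\in S^q$ and small $\varepsilon>0$, set
$$\sigma=\varepsilon^2|W_q(y)|^2,\qquad\phi=\arctan\Big(t\sqrt{\tfrac{1-\sigma}{1+\sigma}}\Big),$$
$$\zeta=\big(\sqrt{1-\sigma}\,\cos\phi\cdot x,\ \varepsilon W_q(y)\big),\qquad \Phi_\varepsilon=e^{i\phi}\zeta\in\mathbb C^p\times\mathbb C^q .$$

The map $\zeta$ pulls the symplectic form back to zero, because its first component is real and $W_q$ is Lagrangian. Also
$$|\zeta|^2=(1-\sigma)\cos^2\phi-(1+\sigma)\sin^2\phi+\sigma=\cos2\phi .$$
Multiplication by $e^{i\phi}$ changes the pullback of the symplectic form by $\frac12d|\zeta|^2\wedge d\phi=0$. So $\Phi_\varepsilon$ also pulls it back to zero.

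**The cubic form.** Let $g_1,g_2$ be the metrics induced by $W_p,W_q$, and let $\varphi_1,\varphi_2$ be the corresponding functions $\varphi$. Write $\Phi_\varepsilon=(\Phi^1,\varepsilon\Phi^2)$. Both $\Phi^1$ and $\Phi^2$ depend smoothly on $\varepsilon^2$, and in every $C^m$ norm
$$\Phi^1=W_p+O(\varepsilon^2),\qquad\Phi^2=e^{i\varphi_1}W_q+O(\varepsilon^2).$$

In product coordinates the cubic form is $h_{rst}=\langle\partial_r\partial_s\Phi_\varepsilon,i\partial_t\Phi_\varepsilon\rangle$. Label blocks by the factors to which their arguments are tangent. Then
$$g_{11}=g_1+O(\varepsilon^2),\qquad g_{12}=O(\varepsilon^2),\qquad g_{22}=\varepsilon^2g_2+O(\varepsilon^4),$$
$$\begin{aligned}h_{111}&=d\varphi_1\odot g_1+O(\varepsilon^2),& h_{112}&=O(\varepsilon^2),\\ h_{122}&=\varepsilon^2d\varphi_1\otimes g_2+O(\varepsilon^4),& h_{222}&=\varepsilon^2d\varphi_2\odot g_2+O(\varepsilon^4).\end{aligned}$$

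Let $L_\varepsilon$ be the automorphism $\mathrm{id}\oplus\varepsilon^{-1}\mathrm{id}$ of $TS^p\oplus TS^q$, and put $g_0=g_1+g_2$. The expansions give
$$L_\varepsilon^*g=g_0+O(\varepsilon),\qquad L_\varepsilon^*h=h^0+\mathcal E,\qquad\|\mathcal E\|_{C^1}=O(\varepsilon),$$
where
$$h^0=d\varphi_1\odot g_0+\varepsilon^{-1}d\varphi_2\odot g_2 .$$
In particular, $\Phi_\varepsilon$ is a Lagrangian immersion for small $\varepsilon$. With respect to $g_0$,
$$|h^0|^2=3(n+2)|d\varphi_1|^2+3(q+2)\varepsilon^{-2}|d\varphi_2|^2,$$
$$|\operatorname{tr}h^0|^2=(n+2)^2|d\varphi_1|^2+(q+2)^2\varepsilon^{-2}|d\varphi_2|^2 .$$
Thus $|h^0|^2\le\frac3{q+2}|\operatorname{tr}h^0|^2$.

**The error near the zeros.** The tensor $h^0$ vanishes exactly on the set $\mathcal Z$ of four pairs of poles. Consider the involution that changes the sign of the $x$-coordinates on both spheres. It takes $\Phi_\varepsilon$ to $-\Phi_\varepsilon$, so it preserves $h$. It fixes $\mathcal Z$, with differential $-\mathrm{id}$ there. Hence the cubic form $h$ vanishes on $\mathcal Z$, and so does $\mathcal E$.

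Since $\varphi_1$ and $\varphi_2$ are Morse functions,
$$|\mathcal E|\le C\varepsilon\operatorname{dist}_{g_0}(\cdot,\mathcal Z)\le C'\varepsilon\big(|d\varphi_1|+|d\varphi_2|\big)\le C''\varepsilon|h^0|,$$
with constants independent of $\varepsilon$. Consequently
$$|h|^2\le\Big(\frac3{q+2}+O(\varepsilon)\Big)|\eta|^2$$
on all of $S^p\times S^q$. Moreover, $|\eta|$ is bounded below by a positive multiple of $\operatorname{dist}_{g_0}(\cdot,\mathcal Z)$. This proves the theorem in $\mathbb C^n$.

**Projective space.** Fix $\varepsilon$ so that the coefficient above is less than $a$. The map $\Psi(z)=[z:\sqrt{1-|z|^2}]$ is a symplectic embedding of the unit ball into $\mathbb{CP}^n$. So $\Psi(\lambda\Phi_\varepsilon)$ is Lagrangian for small $\lambda>0$.

After multiplying the ambient metric by $\lambda^{-2}$, the induced metrics and cubic forms converge smoothly to those of $\Phi_\varepsilon$ as $\lambda\to0$. The cubic forms still vanish on $\mathcal Z$, because $z\mapsto-z$ corresponds to a holomorphic isometry of $\mathbb{CP}^n$. They therefore differ from the limit by $o(1)\operatorname{dist}_{g_0}(\cdot,\mathcal Z)$, which is uniformly $o(1)|\eta|$. The inequality $|h|^2\le a|\eta|^2$ is scale invariant, so it holds for small $\lambda$. ∎

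## References

[B] S. Brendle, *Ricci flow with surgery on manifolds with positive isotropic curvature*, Ann. of Math. 190 (2019).

[Ba] H. Bass, *Projective modules over free groups are free*, J. Algebra 1 (1964).

[BT] S. Brendle and R. Tsiamis, *Ricci flow on manifolds with positive isotropic curvature in all dimensions*, arXiv:2610.02325.

[CG] J. Cheeger and D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971).

[CMU] I. Castro, C. R. Montealegre and F. Urbano, *Closed conformal vector fields and Lagrangian submanifolds in complex space forms*, Pacific J. Math. 199 (2001).

[CS] Q. Cui and L. Sun, *A topological sphere theorem for pinched Legendrian submanifolds*, arXiv:2610.18293.

[CU] I. Castro and F. Urbano, *Twistor holomorphic Lagrangian surfaces in the complex projective and hyperbolic planes*, Ann. Global Anal. Geom. 13 (1995).

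[CV] B.-Y. Chen and L. Vrancken, *Lagrangian submanifolds satisfying a basic equality*, Math. Proc. Cambridge Philos. Soc. 120 (1996).

[CZ] B.-L. Chen and X.-P. Zhu, *Ricci flow with surgery on four-manifolds with positive isotropic curvature*, J. Differential Geom. 74 (2006), completing work of R. Hamilton, Comm. Anal. Geom. 5 (1997).

[ER] K. D. Elworthy and S. Rosenberg, *Homotopy and homology vanishing theorems and the stability of stochastic flows*, Geom. Funct. Anal. 6 (1996).

[Gr] M. Gromov, *Filling Riemannian manifolds*, J. Differential Geom. 18 (1983).

[GS] S. Gadgil and H. Seshadri, *On the topology of manifolds with positive isotropic curvature*, Proc. Amer. Math. Soc. 137 (2009).

[H] R. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986).

[LS] H. B. Lawson and J. Simons, *On stable currents and their application to global problems in real and complex geometry*, Ann. of Math. 98 (1973).

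[LW] H. Li and X. Wang, *A differentiable sphere theorem for compact Lagrangian submanifolds in complex Euclidean space and complex projective space*, arXiv:1109.1345.

[Se] H. Seshadri, *Manifolds with nonnegative isotropic curvature*, Comm. Anal. Geom. 17 (2009).

[SS] J. Sun and L. Sun, *Sphere theorems for Lagrangian and Legendrian submanifolds*, arXiv:1810.09445.

[St] J. Stallings, *On torsion-free groups with infinitely many ends*, Ann. of Math. 88 (1968).
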